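\documentclass{svproc}
\usepackage{amsmath,bm,slashed}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}
\mainmatter
\title{The $q^2$ Spectrum of Inclusive B Decays\\ to All Orders in $1/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The $q^2$ Spectrum to All Orders in $1/m_b$}
\institute{}
\maketitle

\begin{abstract}
I determine the tree-level $q^2$ spectra of $\bar B\to X_c\,\ell\,\bar\nu_\ell$ that the heavy quark expansion allows at any order. The number of hadronic parameters grows exponentially, but through $1/m_b^N$, $N\ge4$, the spectrum depends on exactly $2N-1$ combinations of them. Reparametrization invariance gave 8 parameters through $1/m_b^4$ and 18 through $1/m_b^5$. The minimal numbers are 7 and 9, and each further order adds two. For $\bar B\to X_u\,\ell\,\bar\nu_\ell$ away from the end point the number is $N+1$.
\end{abstract}

\section{Introduction}
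How many hadronic numbers does an inclusive decay measure? The question matters because the operator product expansion (OPE) for $\bar B\to X_c\,\ell\,\bar\nu_\ell$ is known at tree level through $1/m_b^5$ \cite{MTU,MMV,Finauri}, and fits for $|V_{cb}|$ now reach that order \cite{GHT,FMPV}. Paz's review \cite{Paz} lists $2,2,9,18$ tree-level parameters at orders $1/m_b^2,\dots,1/m_b^5$. It names the spectrum in the leptonic invariant mass $q^2$ as a way to get by with fewer.

How far has that reduction gone? First, reparametrization invariance (RPI) leaves eight parameters through $1/m_b^4$, both in the total rate \cite{MV} and in the $q^2$ spectrum \cite{FMV}. Second, this basis was used to extract $|V_{cb}|$ \cite{Bernlochner}. Third, ten more RPI parameters were found at $1/m_b^5$ \cite{MMV}, for a total of eighteen. I know of no result for the spectrum beyond that order.

Can one do better? Yes, because independent operators need not have independent coefficient functions. In section \ref{b2c} I find the exact space of $q^2$ spectra at every order and obtain the last row of table \ref{counts}, which cannot be lowered. In section \ref{b2u} I do the same for $|V_{ub}|$ and $\bar B\to X_u\,\ell\,\bar\nu_\ell$. Throughout, the leptons are massless, the quark masses are fixed, and the OPE is the tree-level one with two-quark operators.

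\begin{table}[h]
\caption{Number of parameters through order $1/m_b^N$, including the normalization.}\label{counts}
\centering
\begin{tabular}{l@{\qquad}r@{\qquad}r@{\qquad}r@{\qquad}r@{\qquad}r}
\hline
$N$&4&5&6&7&8\\ \hline
All tree-level parameters, from (\ref{Nn})&14&32&98&284&942\\
RPI parameters \cite{FMV,MMV}&8&18&&&\\
Combinations in the $q^2$ spectrum (Theorem \ref{main})&7&9&11&13&15\\ \hline
\end{tabular}
\end{table}

\section{$|V_{cb}|$ and $\bar B\to X_c\,\ell\,\bar\nu_\ell$}\label{b2c}
I work in the $B$ rest frame, $v=(1,\bm 0)$, with $m_b=1$, $m_c=m$ and $\rho=m^2$. Let $b$ be the rephased QCD field, $\pi=iD$, and $\vev{\cdots}=\langle\bar B|\cdots|\bar B\rangle/2M_B$. Define
\begin{gather*}
s=q^2,\quad p=|\bm q|,\quad Q=v-q,\quad P=Q+\pi,\quad \Delta=Q^2-\rho=1-\rho+s-2q_0,\\
E=\tfrac12(1+\rho-s),\qquad z=1-E,\qquad y=E^2-\rho=z^2-s .
\end{gather*}
At $\Delta=0$ one has $Q_0=E$, $q_0=z$ and $p^2=y$.

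The tree-level OPE is the expansion of the charm propagator in the background gluon field \cite{MTU,FMV}. Contract it with the lepton tensor and drop the $\gamma_5$ term, which vanishes by parity. With $R=(\slashed P^2-\rho)^{-1}$ this gives
\begin{equation}\label{X}
X=(q_\mu q_\nu-s\,g_{\mu\nu})\vev{\bar b\,\gamma^\mu\slashed P R\,\gamma^\nu b}=\sum_{k\ge1}\frac{H_k(q_0,s)}{\Delta^k},
\end{equation}
where the $H_k$ are polynomials. Integrating the discontinuity over $q_0$ gives $d\Gamma/ds=8\Gamma_0\Phi$, with $\Gamma_0=G_F^2m_b^5|V_{cb}|^2/192\pi^3$ and
\begin{equation}\label{res}
\Phi\equiv\sqrt y\,f=\sum_k\frac1{(k-1)!}\Big(-\frac12\frac{\partial}{\partial q_0}\Big)^{k-1}\big(p\,H_k\big)\Big|_{q_0=z}.
\end{equation}
This is the residue of $pX$ at $\Delta=0$ for fixed $s$. At the end point only half-integer powers are differentiated, so the distribution is the finite part of $\Phi$. Hence $\Phi$ fixes the rate and every $q^2$ moment, with any $q^2$ cut.

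\paragraph{What are the parameters?}
Write $b=(h,\chi)$ in the Dirac representation. The equation of motion $(\slashed v+\slashed\pi)b=b$ gives $\pi_0b=-\frac12\slashed\pi^2b$ and
\begin{equation}\label{eom}
\chi=(2+\pi_0)^{-1}\bm\sigma\cdot\bm\pi\,h,\qquad \pi_0h=\bm\sigma\cdot\bm\pi\,(2+\pi_0)^{-1}\bm\sigma\cdot\bm\pi\,h .
\end{equation}
Every matrix element therefore reduces to parameters $\vev{h^\dagger w\,\Sigma\,h}$. Here $\Sigma\in\{1,\sigma_k\}$, and $w$ is a product of $n$ derivatives with no $\pi_0$ at either end. I call $n$ the order. As usual \cite{MTU,GP}, the parameters are restricted only by rotations, parity and time reversal. The last says that reversing $w$ and flipping $\bm\sigma$ changes nothing.

The normalization $n_0=\vev{h^\dagger h}$ counts as a parameter, as $\mu_3=\vev{\bar bb}$ does in \cite{FMV}. ``Through order $N$'' means that all parameters of higher order are set to zero. Other bases differ by a triangular substitution, which does not affect any count below.

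\paragraph{How many are there?}
Operators have been listed order by order using tensor decompositions \cite{GP} and Hilbert series \cite{KP,LWY}. At tree level the same character technique gives a closed form. Let $C_j$ be the Catalan numbers, $B_j=\binom{j}{\lfloor j/2\rfloor}$ and $k=\lfloor n/2\rfloor$. The number of parameters of order $n\ge2$ is
\begin{align}\label{Nn}
{\cal N}_n={}&\tfrac14\big(C_{n+1}-2C_n+C_{n-1}-B_{n+1}+4B_n-5B_{n-1}+2B_{n-2}\big)\nonumber\\
&+\tfrac12\big(B_{2k+1}-B_{2k-1}\big).
\end{align}
To see this, take a rotation of trace $\xi$, with or without parity. On the operators it has trace $(1+\xi)\xi^2(1\pm\xi)^{n-2}$. Now compose it with the reversal. The spin gives $1-\xi$, the two end derivatives give $(1-\xi)^2-1$, and each inner mirror pair gives $(1-\xi)^2$. A middle derivative gives $1\pm\xi$, which averages to 1 over parity. The Haar averages of $(1+\xi)^j$ and $(1-\xi)^j$ are $C_j$ and $B_j$, and averaging the two traces gives (\ref{Nn}).

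The values for $n=2,\dots,8$ are $2,2,9,18,66,186,658$, and they grow like $4^nn^{-3/2}$.

\paragraph{How many of them does the spectrum see?}
Continue $\Phi$ to negative $s$ with $\sqrt y>0$. Let $\Phi_1$ be the coefficient of $s^1$ in its expansion at $s\to-\infty$.

\begin{theorem}\label{main}
Let $0<m<1$ and $N\ge4$. The spectra through order $N$ are exactly the functions $\Phi=\sqrt y\,f$ with
\begin{equation}\label{form}
f=\alpha_0+\alpha_1E+\alpha_2E^2+\sum_{k=1}^{N-1}\frac{\beta_k+\gamma_kE}{y^k},
\end{equation}
where the constants $\alpha_j,\beta_k,\gamma_k$ obey two conditions:
\begin{enumerate}
\item[(i)] $(\beta_{N-1}+\gamma_{N-1}E)\big/\big[E^{N-1}(1-E)^{N+2}\big]$ takes the same value at $E=\pm m$;
\item[(ii)] $\dfrac{d\Phi}{ds}\Big|_{s=0}+\Phi_1=0$.
\end{enumerate}
These spectra form a vector space of dimension $2N-1$.
\end{theorem}

Steps 1 and 2 below show that every spectrum has this form. Steps 3 to 5 show that every such function occurs. Two towers of parameters play a special role:
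\[
a_n=\tfrac13\vev{h^\dagger\pi_i\,\pi_0^{n-2}\pi_i\,h},\qquad
\nu_n=\vev{h^\dagger\,\bm\sigma\cdot\bm\pi\,\pi_0^{n-2}\,\bm\sigma\cdot\bm\pi\,h}.
\]

\paragraph{Step 1: the poles.}
Put $\zeta=2\bm Q\cdot\bm\pi$. Then $R=(\Delta-Z)^{-1}$ with $Z=-2Q_0\pi_0+\zeta-\slashed\pi^2$, so $H_k$ contains $Z^{k-1}$ and vanishes for $k>N+1$. By (\ref{res}), $f$ is rational in $E$ with poles only at $y=0$. Since $p^2=y-z\Delta+\Delta^2/4$, the leading singularity of a term in $X$ is
\begin{equation}\label{lead}
\frac{p^{2j}}{\Delta^k}\ \longrightarrow\ \binom{j+\frac12}{k-1}\frac{(-z)^{k-1}}{y^{\,k-1-j}} .
\end{equation}
Poles of order above $N-2$ can thus come only from $H_N$ and $H_{N+1}$.

Consider $H_N$ at $\bm q=0$. Its term with $N-1$ derivatives is $\pi_0^{N-1}$, which has order at least $N+1$ because both ends are $\pi_0$. Its terms with $N$ derivatives have $\pi_0$ at one end, so they also have order above $N$. Hence $H_N={\cal O}(p^2)$.

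In $H_{N+1}$ each $Z$ must supply exactly one derivative, and the outer two must be $\zeta$. Therefore
\[
H_{N+1}=4p^2(2q_0\,q\cdot Q+sQ_0)(-2Q_0)^{N-2}a_N+{\cal O}(p^4).
\]
At $y=0$ one has $s=z^2$, and the first bracket equals $3Ez^2$. The pole of $f$ has order at most $N-1$, with
\begin{equation}\label{top}
y^{N-1}f\big|_{E=\pm m}=3\cdot2^N\binom{3/2}{N}\,a_N\,E^{N-1}z^{N+2}.
\end{equation}
This proves (i). It also shows that $a_N$ does produce a pole of order $N-1$.

\paragraph{Step 2: small and large $s$.}
Give $q_0$ weight 1 and $s$ weight 2. The terms of $H_k$ have weights $e$ with $2\le e\le k+2$. The part of weight $k+2$ is $-3s\vev{\bar b\,\slashed q\,(2q\cdot\pi)^{k-1}b}$.

Expand $p=q_0(1-s/q_0^2)^{1/2}$ in $s/q_0^2$. With $q_0=z$ this converges both near $s=0$, where it equals $\sqrt y$, and at large negative $s$, where it equals $-\sqrt y$. Then $pH_k$ is a sum of monomials $s^rq_0^{\,l}$ with $2r+l=e+1$, and (\ref{res}) turns each into a multiple of $s^rz^{\,l-k+1}$.

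The monomials with $l\ge0$ add up to a polynomial ${\cal P}(s)$. Each has degree $e+2-k-r\le3$, because $e=k+2$ forces $r\ge1$.

The monomials with $l<0$ have $r\ge2$, so they are ${\cal O}(s^2)$ at $s=0$. At infinity they have degree $\frac12(e+1+l)-k+1$. This is positive only for $(k,e,l)=(1,2,-1)$, $(1,3,-2)$ and $(2,4,-1)$, and then it equals one. The corresponding parts of $H_1$ and $H_2$ are
\[
\vev{\bar b\,[2q\cdot(v+\pi)\,\slashed q+s(\slashed v+\slashed\pi)]\,b},\qquad -3s\,q_0J,\qquad -6s\,\vev{\bar b\,\slashed q\;q\cdot\pi\,b},
\]
where $J=\vev{\bar b\slashed vb}$.

For a rotation-invariant quadratic form, the coefficient of $s^2/q_0$ in $p\,C_{\mu\nu}q^\mu q^\nu$ is $-C^\mu{}_\mu/8$. The equation of motion gives $\vev{\bar b\slashed\pi b}=\mu_3-J$. The three terms therefore contribute
\[
-\frac34\,\mu_3\frac{s^2}{z}+\frac38\,J\frac{s^3}{z^2}+\frac38(\mu_3-J)\frac{s^3}{z^2}.
\]
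Since $z=s/2+{\cal O}(1)$, their linear growth cancels. We conclude that
\[
\Phi={\cal P}+{\cal O}(s^2)\quad(s\to0),\qquad \Phi=-{\cal P}+{\cal O}(1)\quad(s\to-\infty).
\]
This proves (ii) and $f={\cal O}(E^2)$. With Step 1 it gives (\ref{form}).

The function $f=1$ obeys (i) but not (ii), and (i) is not trivial. So the two conditions are independent, and they leave $2N-1$ of the $2N+1$ constants.

\paragraph{Step 3: parameters with two spatial derivatives.}
First simplify (\ref{X}). Use $\slashed qb=(1-\slashed P)b$ on both sides, and $\slashed P^2R=1+\rho R$. Since $\slashed PR$ is odd in the Dirac matrices, $\gamma^\mu\slashed PR\gamma_\mu=2\slashed PR-4\slashed V$, where $V^\mu=\frac14{\rm tr}\,\gamma^\mu\slashed PR$. Up to polynomials in $q$, which have no residue,
\begin{equation}\label{master}
X=W\vev{\bar bRb}+W'\vev{\bar b(\slashed P-Q_0)Rb}+4s\vev{\bar b\slashed Vb},
\end{equation}
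with $W'=1+\rho-2s$ and $W=W'Q_0-2\rho$. The parameter $n_0=1$ alone gives $X=(W+4sQ_0)/\Delta$, that is, the free quark result $f_0=3sE+2y$.

Now take $a_n=a\,\omega^{n-2}$ and $\nu_n=\nu\,\omega^{n-2}$, with all other parameters zero. The coefficient of $\omega^{n-2}$ will be the contribution of $a_n$ and $\nu_n$. A single intermediate level is also the idea behind \cite{MTU,HM}, but here it is only a generating function.

Let $\theta=\bm\alpha\cdot\bm\pi$ and $u=(h,0)$, and put
\[
c=(2+\omega)^{-1},\qquad \Delta'=\Delta+2Q_0\omega+\omega^2 .
\]
Only terms with exactly two spatial derivatives survive, and $\pi_0=\omega$ between them. By (\ref{eom}), $b=u+c\,\theta u$ and $\pi_0u=c\,\theta^2u$. Expand
\[
R^{-1}=(Q_0+\pi_0)^2-p^2-\rho-\zeta-\theta^2-[\pi_0,\theta]
\]
to second order in $\bm\pi$. Between $u^\dagger$ and $u$, terms odd in $\bm\alpha$ vanish. With $Y=\bm\alpha\cdot\bm Q$ the remaining averages are
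\begin{gather*}
\theta^2\to\nu,\qquad \bm\pi^2\to3a,\qquad \zeta^2\to4p^2a,\\
Y\zeta\theta,\ \theta Y\zeta\to\tfrac23p^2\nu,\qquad Y\theta\zeta\to4p^2a-\tfrac23p^2\nu .
\end{gather*}
In the second term of (\ref{master}) use $\bar b\slashed P=\bar b-b^\dagger(q_0+Y)$. In the third, the first-order part of $V^k$ is $[Q^k\zeta+(\Delta+Q_0\omega)\pi^k]/(\Delta\Delta')$. The result is
\begin{align}
\vev{\bar bRb}={}&\frac{4p^2a-\nu(\omega+c\Delta)^2}{\Delta^2\Delta'}+\nu\,\frac{1-2cQ_0}{\Delta^2},\nonumber\\
\vev{\bar b(\slashed P-Q_0)Rb}={}&\frac{4p^2\omega a-\nu(\omega+c\Delta)\big(2cq_0\Delta+\frac43p^2\big)}{\Delta^2\Delta'},\nonumber\\
\vev{\bar b\slashed Vb}={}&a\,\frac{4p^2Q_0+3(Q_0-\omega)\Delta+6Q_0^2\omega}{\Delta^2\Delta'}\label{two}\\
&+\nu c\bigg[\frac{\Delta-2Q_0^2}{\Delta^2}+\frac{c(Q_0+\omega)}{\Delta'}-\frac{\frac43p^2+2\Delta+2Q_0\omega}{\Delta\Delta'}\bigg].\nonumber
\end{align}

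I need the leading pole of the term $\nu\,\omega^r$ for $r\ge2$. By (\ref{lead}) it has order at most $r$. It comes from the terms with $1/\Delta'$, in which one may set
\[
c\to\tfrac12,\qquad \omega\to-\Delta/2E,\qquad 1/\Delta'\to(-2E)^r/\Delta^{r+1}.
\]
At $y=0$ we have $W=-Ez^2$ and $W'=2E-z^2$, and these terms add up to
\[
\frac{(-2E)^r}{\Delta^{r+1}}\bigg\{-\frac{z^3(1+3E)}{4E}+\frac{2z}{3E}\big[2E-z(1+3E)\big]\frac{p^2}{\Delta}\bigg\}.
\]
By (\ref{lead}), $p^2/\Delta$ counts as $-3z/[2(r+1)]$. So $\nu_{r+2}=1$ gives
\begin{equation}\label{nupole}
\frac{y^rf}{E^rz^{r+3}}\bigg|_{E=\pm m}=-\frac{2^{r-2}}{r+1}\binom{1/2}{r}\bigg[(r-3)\Big(3+\frac1E\Big)+\frac8{1-E}\bigg].
\end{equation}
The two values of the square bracket differ by $2(r-3)/m+16m/(1-\rho)$. This is positive for every $r\ge3$.

\paragraph{Step 4: parameters with four spatial derivatives.}
Here it is enough to use parameters for which $\bm\sigma\cdot\bm\pi\,h$ vanishes. This is Uraltsev's ``BPS'' condition \cite{BPS}. I use it to select directions in parameter space and assume nothing about the meson. Let $K_{ij}=3\delta_{ij}-\sigma_j\sigma_i$, and set
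\[
\vev{h^\dagger\pi_i\pi_j\pi_k\pi_l\,\Sigma\,h}=\tfrac12{\rm tr}(\Sigma\,T_{ijkl}),\qquad T_{ijkl}=\delta_{jk}K_{il},\quad K_{kl}K_{ij},\quad K_{jl}K_{ik},
\]
with all other parameters zero. Each of the three tensors respects time reversal and obeys $\sigma_lT_{ijkl}=T_{ijkl}\sigma_i=0$. By (\ref{eom}), both $\chi$ and $\pi_0$ then drop out.

Write $\frac12{\rm tr}\,T_{ijkl}=x_1\delta_{ij}\delta_{kl}+x_2\delta_{ik}\delta_{jl}+x_3\delta_{il}\delta_{jk}$. The three tensors have
\[
(x_1,x_2,x_3)=(0,0,2),\ (4,-1,1),\ (-1,4,1),
\]
and $\vev{h^\dagger\pi_i(\bm\sigma\cdot\bm\pi)^2\pi_ih}=18,\,48,\,-12$. Their linear combinations give arbitrary values of
\[
c_1=x_1+x_2+x_3,\qquad c_2=7x_1+3x_2+5x_3,\qquad c_3=3x_1-x_2+3x_3,
\]
and the matrix element just quoted equals $3c_3$. Now $R=(\Delta-\zeta-\theta^2)^{-1}$, and the middle term of (\ref{master}) vanishes. The other two give
\begin{equation}\label{four}
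X=W\bigg[\frac{16p^4c_1}{\Delta^5}+\frac{4p^2c_3}{\Delta^4}\bigg]+4sQ_0\bigg[\frac{16p^4c_1}{\Delta^5}+\frac{4p^2c_2}{\Delta^4}+\frac{3c_3}{\Delta^3}\bigg].
\end{equation}

\paragraph{Step 5: induction on the order.}
Let $f_1,\dots,f_6$ be the functions $f$ for the following parameters, with all others zero:
\begin{equation}\label{sets}
\begin{array}{ll}
f_1:\ a_2=\frac23,\ n_0=-4;\qquad& f_4:\ c_2=1;\\[2pt]
f_2:\ a_3=2,\ n_0=20;& f_5:\ c_3=4;\\[2pt]
f_3:\ c_1=\frac85,\ n_0=-24;& f_6:\ (\nu_2,\nu_3,\nu_4)=(6,24,24),\ n_0=20.
\end{array}
\end{equation}
The values of $n_0$ are chosen to cancel the $E^2$ term. The function $f_6$ is needed only after the proof.

Insert (\ref{two}) and (\ref{four}) into (\ref{res}). For $L$ linear in $Q_0$, with $L'=\partial L/\partial Q_0$, the contributions to $f$ are
\begin{align*}
L/\Delta^2&\to\tfrac12\big(L'-zL/y\big),\\
L/\Delta^3&\to-\tfrac18\big(sL/y^2+2zL'/y\big),\\
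p^2L/\Delta^3&\to\tfrac38\big[(2+s/y)L-2zL'\big],\\
p^2L/\Delta^4&\to\tfrac1{16}\big[z(s/y^2-2/y)L+3(2+s/y)L'-3zL''\big],\\
p^4L/\Delta^5&\to\tfrac5{128}\big[(8+4s/y-s^2/y^2)L-4z(4+s/y)L'\big].
\end{align*}
The fourth line also holds for quadratic $L$, as needed for $f_2$. For $f_6$ one applies (\ref{res}) directly. Reducing with $E^2=y+\rho$ and $s=1+\rho-2E$ gives table \ref{ftab}.

\begin{table}[h]
\caption{Coefficients of $f_1,\dots,f_6$. For $0<\rho<1$ the six column headings and $E^2$ are linearly independent functions of $E$.}\label{ftab}
\centering
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline
&$s^2E/y^2$&$s^2/y^2$&$sE/y$&$s/y$&$E$&$1$\\ \hline
$f_1$&$0$&$0$&$3\rho-1$&$-2\rho$&$0$&$2\rho-2$\\
$f_2$&$3\rho$&$-3\rho$&$-11-21\rho$&$6+26\rho$&$-48$&$38+10\rho$\\
$f_3$&$-3-3\rho$&$6\rho$&$32+24\rho$&$-8-48\rho$&$128$&$-80-48\rho$\\
$f_4$&$1$&$-\rho$&$-6$&$2+4\rho$&$-16$&$8+8\rho$\\
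$f_5$&$-7$&$\rho$&$22$&$-12-4\rho$&$32$&$-12-8\rho$\\
$f_6$&$3\rho-1$&$6\rho$&$23-21\rho$&$14\rho-12$&$32$&$-10-14\rho$\\ \hline
\end{tabular}
\end{table}

In the same columns, form
\begin{align*}
g_1&=f_4+f_5=(-6,\,0,\,16,\,-10,\,16,\,-4),\\
g_2&=f_3+4f_4-2f_5=(15-3\rho,\,0,\,24\rho-36,\,24-24\rho,\,0,\,-24),\\
g_3&=f_2-3f_4+7f_1=(3\rho-3,\,0,\,0,\,0,\,0,\,0).
\end{align*}
The six functions $f_0,f_4,g_1,f_1,g_2,g_3$ are independent. Only $f_0$ has an $E^2$ term. Of the rest, only $f_4$ has $s^2/y^2$, and after that only $g_1$ has $E$. The minor of $f_1$ and $g_2$ in the columns $s/y$ and $1$ is $48(1-\rho+\rho^2)>0$. Finally, $g_3$ is nonzero and vanishes in those columns.

All six have at most double poles, while $a_4$ gives a triple pole by (\ref{top}). So the dimension at $N=4$ is 7.

Let $N\ge5$. Every spectrum through order $N-1$ is also one through order $N$. By (\ref{nupole}) with $r=N-2\ge3$, the function of $\nu_N$ violates condition (i) for $N-1$, so it is new. Its pole has order at most $N-2$. The function of $a_N$ has a pole of order $N-1$, so it is independent of all of these. The dimension therefore grows by at least two at each order and reaches the upper bound $2N-1$. This completes the proof of Theorem \ref{main}. \qed

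\medskip
The proof also supplies a minimal basis. Any values of the parameters through order $N$ give the same spectrum as a unique choice of
\begin{equation}\label{basis}
n_0,\ a_2,\ a_3,\ a_4,\ c_1,\ c_2,\ c_3\qquad\text{and}\qquad a_n,\ \nu_n\quad(5\le n\le N).
\end{equation}
In particular, the ten RPI parameters at $1/m_b^5$ add only two new functions.

\paragraph{Which combination is lost at $1/m_b^4$?}
Table \ref{ftab} contains exactly one linear relation:
\begin{align}\label{rel}
(1-\rho)\Big[(1-\rho+\rho^2)(f_6+10f_4+4f_5)-(9-25\rho+17\rho^2)f_1&\nonumber\\
+\tfrac13(5-7\rho+9\rho^2)\,g_2\Big]+2(1-3\rho+5\rho^2-\rho^3)\,g_3&=0 .
\end{align}
To translate it, evaluate the eight RPI operators, equation (2.12) of \cite{FMV}, on the sets (\ref{sets}). All six sets have $r_E^4=0$ and $\mu_3=n_0$. For $f_1,f_2,f_6$ the other nonzero values are
\[
\mu_G^2=3a_2-\nu_2+\nu_3-\tfrac12\nu_4,\qquad \tilde\rho_D^3=-3a_3,\qquad s_B^4=s_E^4=\nu_4 .
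\]
For $f_3,f_4,f_5$ they are
\begin{align*}
\tilde\rho_D^3&=3(x_3-x_1)=\tfrac14(45c_1-12c_2+9c_3),& s_B^4&=-3c_3-r_G^4,\\
r_G^4&=12(x_2-x_3)=-15c_1+6c_2-9c_3,& s_{qB}^4&=8\tilde\rho_D^3-12c_3 .
\end{align*}
Then (\ref{rel}) says that the spectrum through $1/m_b^4$ is unchanged by any multiple of the shift
\begin{equation}\label{flat}
\begin{aligned}
\delta\mu_3&=-16\rho,&\delta r_G^4&=-6\rho+18\rho^2-48\rho^3,\\
\delta\mu_G^2&=8-14\rho+34\rho^2,&\delta s_B^4&=8-18\rho+22\rho^2+24\rho^3,\\
\delta\tilde\rho_D^3&=-4+9\rho-11\rho^2+12\rho^3,\quad&\delta s_E^4&=12(1-\rho)(1-\rho+\rho^2),\\
\delta r_E^4&=0,&\delta s_{qB}^4&=-72\rho(1-3\rho).
\end{aligned}
\end{equation}

Published formulas provide an independent check. Substituting (\ref{flat}) into the total rate, equation (A.15) of \cite{FMV}, gives zero identically in $\rho$, logarithms included. It also gives zero in the four moments (4.10)--(4.13) of that paper, which are printed for $\rho\to0$. For the first moment, for example,
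\[
-\tfrac75\cdot8-4\,(19+8\ln\rho)-8\,(8+2\ln\rho)+12\,\big(\tfrac{63}5+4\ln\rho\big)=0 .
\]

\paragraph{What does this mean for $|V_{cb}|$?}
At tree level no set of $q^2$ moments and cuts can determine all eight RPI parameters. Since $\delta\mu_3\ne0$, it cannot even determine $|V_{cb}|^2\mu_3$ without further input. At $1/m_b^4$ an external value of $\mu_G^2$ removes the flat direction. At $1/m_b^5$ there are nine flat directions among the eighteen RPI parameters, and at least seven survive when $\mu_3$ and $\mu_G^2$ are both fixed.

The known radiative corrections to the coefficients of $\mu_3$, $\mu_G^2$ and $\rho_D^3$, reviewed in \cite{FMPV}, add at most three functions. With them the spectrum depends on at most $2N+2$ combinations, which is 12 through $1/m_b^5$.

\section{$|V_{ub}|$ and $\bar B\to X_u\,\ell\,\bar\nu_\ell$}\label{b2u}
For a massless final quark $y=E^2$, and the two poles merge at the end point $s=1$. Four-quark operators also contribute to this decay \cite{FMV}, and the local OPE fails near the end point. I consider only the two-quark OPE for $0<s<1$. Does the merging reduce the count further? It does, to one new combination per order.

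\begin{theorem}\label{light}
Let $m=0$ and $N\ge4$. For $0<s<1$ the spectra through order $N$ are exactly the Laurent polynomials $\Phi=\sum_{j=2-N}^{3}\phi_jE^j$ that obey condition (ii). They form a space of dimension $N+1$.
\end{theorem}

\begin{proof}
By (\ref{res}), $\Phi$ is a Laurent polynomial in $E$. Step 2 applies unchanged and gives (ii) and $j\le3$. The term of $\slashed PR$ with $n$ derivatives is homogeneous of degree $-n-1$ in $Q$. Put $\Delta=E^2t$, so that $Q_0=E(1+Et/2)$ and $p^2=E^2[(1+Et/2)^2-t]$. The residue in (\ref{res}) is then $E^{2-n}$ times a polynomial in $E$, so $j\ge2-N$. As $\Phi=E$ violates (ii), the dimension is at most $N+1$.

At $\rho=0$ the five functions $f_0,g_1,f_1,g_2,g_3$ remain independent by the argument of Step 5. This settles $N=4$.

For higher orders take the $a$ terms of (\ref{two}) with $\omega\sim E\to0$. At leading power $s=1$, $Q_0=E$, $W=-E$, $W'=-1$ and $\Delta=E^2-p^2$. Thus
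\[
pX=a\,\frac{8\omega p^3+12E^2(E+\omega)\,p}{(E^2-p^2)^2\,[(E+\omega)^2-p^2]} .
\]
The residue of the series in $\omega$ is the sum of the residues at $\Delta=0$ and $\Delta'=0$. This is the second divided difference of the numerator in $p^2$:
\[
\Phi=a\,\frac{8\omega^2+6E\omega-6E^2}{(2E+\omega)^2}=a\bigg[-\frac32+\sum_{r\ge1}\frac{7r-19}{2}\Big(-\frac{\omega}{2E}\Big)^r\bigg].
\]
Since $7r\neq19$, the parameter $a_N$ always produces the new power $E^{2-N}$. The dimension therefore grows by one at each order. \qed
\end{proof}

\section{Conclusions}
The number of parameters in the heavy quark expansion grows exponentially with the order. The number that the tree-level $q^2$ spectrum depends on grows linearly. It is exactly $2N-1$ for $\bar B\to X_c\,\ell\,\bar\nu_\ell$, and $N+1$ for $\bar B\to X_u\,\ell\,\bar\nu_\ell$ away from the end point. Equation (\ref{form}) gives the form of the $b\to c$ spectrum at $1/m_b^6$ and beyond with no new OPE calculation.

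Does this shrink the error on $|V_{cb}|$? That does not follow, and I have made no fit. The results do not cover lepton energy or hadronic mass moments, or radiative corrections to the higher-dimensional operators. They do show that a $q^2$ analysis through $1/m_b^5$ can use nine tree-level parameters in place of eighteen with no loss of generality.

\end{document}
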